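# The $SU(\infty)$-Toda equation with jumping cone angles, and anti-self-dual Einstein fillings of Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Liu solved a degenerate Dirichlet problem for the $SU(\infty)$-Toda equation on $[0,\frac12)\times S^2$. We solve it on every closed Riemann surface, allowing cone points whose orders jump with the transverse variable, under a necessary and sufficient area condition. In the Chang–Liu setting we prove smoothness up to the degenerate end, which replaces their decay exponent $1/22$ by the optimal exponent $1$. We deduce a classification of the anti-self-dual Poincaré–Einstein manifolds that have a Kähler compactification with periodic Killing field. New examples live on star-shaped plumbings and on traces of torus knots. In particular, the Brieskorn sphere $\Sigma(2,3,7)$ bounds such a metric.

## 1. Introduction

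### 1.1 Known results

Let $\Sigma$ be a closed connected Riemann surface with a smooth conformal metric $g_0$, curvature $K_0$, Laplacian $\Delta$ and area form $d\nu$. The Toda equation for $w(\xi,\cdot)$ is
$$\Delta w+(e^w)_{\xi\xi}=2K_0. \tag{1}$$
It depends only on the metrics $e^wg_0$. Put
$$W=1-\tfrac12\xi w_\xi,\qquad \mathcal F_W=(We^w)_\xi\,d\nu+(*d_\Sigma W)\wedge d\xi .$$
The form $\mathcal F_W$ is closed. Suppose $W>0$ and $\eta$ is a connection form on a circle bundle with $d\eta=\mathcal F_W$. By LeBrun [Le] and Tod [To],
$$g=W(d\xi^2+e^wg_0)+W^{-1}\eta^2,\qquad \omega=d\xi\wedge\eta+We^wd\nu \tag{2}$$
is scalar-flat Kähler, and $h=\xi^{-2}g$ is anti-self-dual (ASD) with $\mathrm{Ric}(h)=-3h$. Conversely, a scalar-flat Kähler metric with Killing field $K=J\nabla\xi$ locally has the form (2) where $K\ne0$, with $W=|K|^{-2}$, $d\eta=\mathcal F_W$, and $w$ solving (1) [Le, Proposition 1].

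The best previous global results known to me are the following.

* **Chang–Liu** [CL] solve (1) on $[0,\frac12)\times S^2$ with $w(0)=\psi\in C^{2,\alpha}$ and $\int e^w\to0$ as $\xi\to\frac12$. A solution exists exactly when $\int e^\psi\ge\pi$, and it is unique. For strict inequality, $w-\log(\frac12-\xi)$ is smooth up to $\xi=\frac12$. For equality, $w-2\log(\frac12-\xi)$ converges at the rate $(\frac12-\xi)^{1/22}$. This gives ASD Poincaré–Einstein metrics on $\mathcal O(-d)$, $d\geq 3$, and on $B^4$ with the Hopf action.
* **Li–Liu** [LL1] construct and classify such metrics, and also non-ASD analogues, on line bundles over surfaces of positive genus. They treat cusps in [LL2].
* **Calderbank–Singer** [CS] use $T^2$-symmetry, which makes the equation linear. They obtain ASD Poincaré–Einstein metrics on resolutions of cyclic quotient singularities with $c_1<0$. See [ALR] for a classification result in the toric case.

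Biquard [Bi] describes all ASD fillings close to the hyperbolic ball. In [CL] and [LL1], the circle acts freely off a single fixed component. We remove this restriction.

### 1.2 The boundary value problem

Fix $T>0$, distinct points $p_1,\dots,p_N\in\Sigma$ with $N\ge0$, and nonincreasing step functions $m_i:[0,T]\to\{1,2,\dots\}$ whose jumps lie in $(0,T)$. Put
$$\beta_i=1-1/m_i,\qquad \chi(\xi)=\chi(\Sigma)-\sum_i\beta_i(\xi).$$
A *vertex* is a point $(\xi_0,p_i)$ at which $m_i$ jumps. Let $\mathcal B$ be $[0,T)\times\Sigma$ minus the vertices. It is an orbifold with charts $(\xi,\zeta)$, where $z=\zeta^{m_i(\xi)}$ is a holomorphic coordinate centred at $p_i$.

We call $w$ a *solution* if:

1. in every orbifold chart, $e^wg_0=e^v|d\zeta|^2$, where $v$ is continuous, is smooth for $\xi>0$, and satisfies $4v_{\zeta\bar\zeta}+(e^v)_{\xi\xi}=0$;
2. near each vertex, $C^{-1}\le e^w\le C|z|^{-2\beta}$ for some $C$ and some $\beta<1$.

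**Theorem A.** *Let $e^\psi g_0$ be a continuous orbifold metric on the slice $\xi=0$. There is a solution with $w(0)=\psi$ and $\int_\Sigma e^w\,d\nu\to0$ as $\xi\to T$ if and only if*
$$\int_\Sigma e^\psi d\nu\ \ge\ 4\pi\int_0^T\xi\,\chi(\xi)\,d\xi. \tag{3}$$
*The solution is unique and satisfies*
$$w_\xi\le\frac1\xi-\frac1{T-\xi},\qquad\text{equivalently}\qquad W\ge\frac{T}{2(T-\xi)}. \tag{4}$$
*If the data are $C^{k,\alpha}$ in orbifold charts, $k\ge2$, so is the solution up to $\xi=0$. Moreover:*

*(a) If (3) is strict, then $e^wg_0/(T-\xi)$ extends to $\xi=T$ as a smooth family of orbifold metrics.*

*(b) If equality holds, then $\Sigma=S^2$. If in addition all $m_i(T)=1$, then $w-2\log(T-\xi)$ extends smoothly to $\xi=T$.*

The main theorem of [CL] is the case $\Sigma=S^2$, $N=0$, $T=\frac12$. Already there we obtain more.

**Corollary B.** *In that case, let $g_0$ be the unit round metric and let $\psi$ be continuous with $\int e^\psi=\pi$. Then all derivatives of $w-2\log(\frac12-\xi)$ on $[\frac14,\frac12]\times S^2$ are bounded in terms of $\|\psi\|_{L^\infty}$. For some $\mathbf a\in\mathbb R^3$,*
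$$w(\xi,p)=2\log(\tfrac12-\xi)-2\log\big(\sqrt{1+|\mathbf a|^2}-\mathbf a\cdot p\big)+O(\tfrac12-\xi).$$
*In general the error is not $o(\frac12-\xi)$.*

### 1.3 The classification

A *quasi-regular filling* is a compact connected scalar-flat Kähler surface with boundary $(\overline M,g,J)$, together with a boundary defining function $\xi$, such that:

* $h=\xi^{-2}g$ satisfies $\mathrm{Ric}(h)=-3h$;
* the field $K=J\nabla\xi$, which is automatically holomorphic and Killing, is periodic.

We rescale $(g,\xi)$ so that $K$ generates an effective action of period $2\pi$. The metric $h$ is ASD and Poincaré–Einstein. The "regular" case of [LL1] is that of a free action on $\partial M$.

A *diagram* consists of a top and finitely many legs. The *top* is one of the following.

* A *bolt*: any $\Sigma$, with an integer $d>\chi(\Sigma)$. Put $T=1$ and $c=2d-\chi(\Sigma)$. All points of $\Sigma$ have order $1$.
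* A *nut*: $\Sigma=\mathbb{CP}^1$, with coprime integers $a,b\ge1$. Put $T=1/(a+b)$ and $c=1/(ab(a+b))$. The points $0$ and $\infty$ have orders $a$ and $b$, and all others have order $1$.

The *legs* sit at distinct points of $\Sigma$. A leg at $p$ is a sequence of integers $e_1,\dots,e_r\ge3$. Let $n_1$ be the order of $p$, and put
$$n_0=n_1-1/T,\qquad n_{j+1}=e_jn_j-n_{j-1},\qquad \xi_j=\frac1{n_{j+1}-n_j}.$$
Since
$$(n_{j+1}-n_j)-(n_j-n_{j-1})=(e_j-2)n_j, \tag{5}$$
we have $T>\xi_1>\dots>\xi_r>0$. Consecutive $n_j$ are coprime.

A diagram determines order functions $m_i$. Near $T$ they are the orders of the top. Along a leg, the order jumps from $n_j$ to $n_{j+1}$ as $\xi$ decreases through $\xi_j$. Finally, put
$$\mathcal A=2\pi\Big(c-\sum_{\text{legs}}\sum_{j=1}^r\frac1{n_jn_{j+1}(n_{j+1}-n_j)}\Big).$$

**Theorem C.** *Take a diagram with $\mathcal A>0$, and any smooth conformal orbifold metric $e^\psi g_0$ of area $\mathcal A$ on the slice $\xi=0$. Then the solution of Theorem A and formula (2) give a smooth quasi-regular filling with boundary metric $\eta^2+e^\psi g_0$. It is unique up to twisting $\eta$ by a flat circle bundle on $\Sigma$.*

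*Conversely, every quasi-regular filling arises in this way.*

*For a bolt, $\overline M$ is the star-shaped plumbing with central curve $\Sigma$ of self-intersection $-d$ and legs of spheres of self-intersections $-e_1,\dots,-e_r$. For a nut, $\overline M$ is $B^4$ with one 2-handle for each $e_j$.*

As in [CL, LL1], the connection $\eta$ on the boundary is determined by the solution and is not prescribed.

**Corollary D.** *Each of the following carries ASD Poincaré–Einstein metrics depending on a free function on a surface.*

1. *The ball $B^4$, with a circle action of any coprime weights $a,b\geq1$.*
2. *Every negative definite star-shaped plumbing with $d>\chi(\Sigma)$ and all $e_j\ge3$.*
3. *The star with a central $(-3)$-sphere and $N\le23$ legs, each a single $(-3)$-sphere. Its intersection form is indefinite for $N\ge10$.*
4. *The trace of $(ab-n)$-surgery on the torus knot $T_{a,b}$, whenever $n\ge a+b+2$ and $n(n-1)>ab(a+b)$.*

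Item 2 extends the Calderbank–Singer existence theorem from cyclic quotients to star-shaped resolutions of weighted homogeneous singularities with $c_1<0$. In item 4, taking $n=ab+1$ with $a,b\geq2$ fills the Brieskorn sphere $\Sigma(a,b,ab+1)$, which has no effective $T^2$-action. Taking $(a,b,n)=(2,5,9)$ gives a simply connected example with intersection form $\langle+1\rangle$.

### 1.4 Method

The proof does not use the Onofri inequality. Estimate (4) gives interior bounds that are uniform as the cone points are smoothed. It also leads to $w_\xi<0$ near each isolated fixed point. There, the Legendre transform of Boyer–Finley [BF] turns (1) into a complex Monge–Ampère equation on a punctured ball. We remove the puncture using the following theorem.

**Theorem** (Caffarelli–Kohn–Nirenberg–Spruck [CKNS]). *On a ball in $\mathbb C^2$, the equation $\det\varphi_{i\bar j}=1$ with smooth boundary values has a unique strictly plurisubharmonic solution that is smooth up to the boundary. Its derivatives are bounded in terms of the ball and the derivatives of the boundary values.*

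Standard elliptic estimates [GT] are used freely.

## 2. Comparison and area

The following Kato-type argument is [CL, Lemma 2.1], extended across vertices.

**Lemma 1.** *A solution on $I\times D$, where $I\subset(0,T)$ is an open interval and $D\subset\Sigma$ is open, satisfies*
$$\Delta w+(e^w)_{\xi\xi}=2K_0-4\pi\sum_i\beta_i(\xi)\delta_{p_i} \tag{6}$$
*in distributions on all of $I\times D$.*

*Let $w_1,w_2$ be two solutions with the same orders, or two smooth functions with $\Delta w_1+(e^{w_1})_{\xi\xi}\ge\Delta w_2+(e^{w_2})_{\xi\xi}$. Then:*

*(i) If $D=\Sigma$, then $\xi\mapsto\int(e^{w_1}-e^{w_2})_+d\nu$ is convex.*

*(ii) If $w_1\le w_2$ outside a compact subset of $I\times D$, then $w_1\le w_2$ everywhere.*

*Proof.* Away from vertices, (6) holds because $w+\beta_i\log|z|^2$ is smooth in orbifold charts. The functions $w_1-w_2$ and $e^{w_1}-e^{w_2}$ have the same sign. Apply Kato's inequality in the charts, separately in $\xi$ and in $\zeta$. Away from vertices this gives
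$$\partial_\xi^2(e^{w_1}-e^{w_2})_++\Delta(w_1-w_2)_+\ge0. \tag{7}$$

At a vertex, cut the test function off on the box $|z|\le r$, $|\xi-\xi_0|\le s$. By condition 2, the errors in (6) and (7) are $O(s^{-1}r^{2-2\beta}+s|\log r|)$. They tend to zero if $s=r^{1-\beta}$ and $r\to0$. So (6) and (7) hold everywhere.

For (i), test (7) with functions of $\xi$. For (ii), use a nonnegative test function equal to $C-\xi^2$ near the compact set. ∎

Uniqueness in Theorem A follows from (i), because the convex function is nonnegative and tends to zero at both ends.

By (6), the area $A(\xi)=\int e^wd\nu$ must solve
$$A''=4\pi\chi(\xi),\qquad A(0)=\int e^\psi d\nu,\qquad A(T)=0. \tag{8}$$
Integration by parts gives
$$A(0)=-TA'(T)+4\pi\int_0^T\xi\chi(\xi)\,d\xi. \tag{9}$$
Thus (3) says $A'(T)\le0$, which is necessary for $A>0$.

From now on assume (3), and define $A$ by (8). Since $\chi(\xi)$ is nondecreasing, there is $\xi_*\in[0,T]$ with $A''\le0$ on $(0,\xi_*)$ and $A''>0$ on $(\xi_*,T)$. Together with $A(0)>0$, $A(T)=0$ and $A'(T)\le0$, this gives $A>0$ on $[0,T)$. If $A'(T)=0$, then necessarily $\xi_*<T$. In that case $\chi(T)>0$, so $\Sigma=S^2$.

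## 3. The problem with a smooth source

Following [LL1, CL], write $e^w=(T-\xi)V$ and $T-\xi=|\mathbf x|^2/4$ with $\mathbf x\in\mathbb R^4$. Then $(e^w)_{\xi\xi}=\mathcal DV$, where $\mathcal D$ is the Laplacian of $\mathbb R^4$.

A bar denotes the mean over $\Sigma$. The Green operator $\mathcal G$ is defined by $\Delta\mathcal Gf=f-\bar f$ and $\overline{\mathcal Gf}=0$. Lemmas 2 and 3 adapt [CL, §6] to a general source.

**Lemma 2.** *Let $B\subset\mathbb R^4$ be a ball, and give $\Sigma$ any smooth metric. Let $V>0$ solve $\mathcal DV+\Delta\log V=S$ on $\overline B\times\Sigma$. Suppose that*
$$|S|\le\Lambda,\quad V\le\Lambda,\quad \bar V\ge\Lambda^{-1},\quad V|_{\partial B\times\Sigma}\ge\Lambda^{-1},\quad\|\mathcal G\|_{L^\infty\to L^\infty}\le\Lambda .$$
*Then $V\ge c(\Lambda)>0$.*

*Proof.* Put $F=\mathcal GV$, so $|F|\le\Lambda^2$, and put $L=\mathcal D+V^{-1}\Delta$. The equation gives
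$$L\log V\le S/V,\qquad LF=\mathcal GS-\log V+\overline{\log V}+1-\bar V/V.$$
With $M=\Lambda(\Lambda+1)$, it follows that
$$L(\log V+MF)\le-V^{-1}+M\big(C(\Lambda)-\log V\big).$$
At an interior minimum of $\log V+MF$, this forces $V\ge c(\Lambda)$. At a boundary minimum, $V\geq\Lambda^{-1}$. Since $F$ is bounded, the lemma follows. ∎

**Lemma 3.** *Let $S\in C^\infty([0,T]\times\Sigma)$ and $\psi\in C^\infty(\Sigma)$. Define $\tilde A$ by $\tilde A''=\int S$, $\tilde A(0)=\int e^\psi$, $\tilde A(T)=0$. Suppose that $\tilde A/(T-\xi)>0$ on $[0,T]$. Then*
$$\Delta w+(e^w)_{\xi\xi}=S,\qquad w(0)=\psi$$
*has a solution with $V=e^w/(T-\xi)$ smooth and positive on $[0,T]\times\Sigma$.*

*Proof.* For $t\in[0,1]$ consider $\mathcal DV+\Delta\log V=tS$ on $\{|\mathbf x|^2\le4T\}\times\Sigma$, with boundary value $(1-t+te^\psi)/T$. For $t=0$ the constant $1/T$ is a solution.

If $V_1$ is a subsolution and $V_2$ a supersolution, Kato's inequality shows that $\int(V_1-V_2)_+d\nu$ is subharmonic in $\mathbf x$. So comparison and uniqueness hold. For the same reason, the linearization $\dot V\mapsto\mathcal D\dot V+\Delta(\dot V/V)$ with Dirichlet conditions is injective. It has index zero, so it is invertible. This gives openness in $t$.

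For large $C$, the function $C(1+\xi)$ is a supersolution, so $V$ is uniformly bounded above. Integrating the equation over $\Sigma$ gives
$$\bar V=\frac{1-t}T+\frac{t\tilde A}{|\Sigma|(T-\xi)}\ge c.$$
Lemma 2 now bounds $V$ below. The equation is then uniformly elliptic in divergence form, and the De Giorgi–Nash and Schauder estimates give closedness.

By uniqueness, the solution for $t=1$ is radial in $\mathbf x$. It is therefore a smooth function of $|\mathbf x|^2$. ∎

**Lemma 4 (monotonicity).** *If in addition $S_\xi\ge0$, then $e^w/(\xi(T-\xi))$ is nonincreasing in $\xi$.*

*Proof.* Let primes denote $\partial_\xi$. Put
$$U=e^w,\qquad Q=(\xi+\delta)(T+\delta-\xi),\qquad H=QU'-Q'U.$$
At $\xi=T$ we have $H=-QV<0$. At $\xi=0$ we have $H=\delta(T+\delta)U'-TU$, which is negative for small $\delta>0$.

Since $H/U=Qw'-Q'$, we have $\Delta(H/U)=Q(S'-U''')$. Also,
$$H''=QU'''+Q'U''-Q''U',\qquad Q'H'-Q''H=Q(Q'U''-Q''U').$$
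Using $Q''=-2$, we obtain
$$H''-\frac{Q'}QH'-\frac2QH+\Delta(H/U)=QS'\ge0.$$
By Kato's inequality, $E=\int H_+d\nu$ satisfies $(E'/Q)'\ge2E/Q^2$ in distributions. As $E\ge0$ has compact support in $(0,T)$, integration gives $E=0$. Now let $\delta\to0$. ∎

## 4. Existence

We prove Theorem A, except for the smoothness in (b). Normalize $|\Sigma|=1$. Constants in this section do not depend on $\epsilon$.

**Step 1: regularization.** Choose $G_i\ge1$ with $\Delta G_i=4\pi-4\pi\delta_{p_i}$. Near $p_i$, the function $G_i+\log|z|^2$ is smooth. Replace $\log|z|^2$ there by its radial mollification at scale $\epsilon$. This gives smooth functions $G_i^\epsilon$ with
$$0\le G_i^\epsilon\le G_i,\qquad \Delta G_i^\epsilon\le4\pi,\qquad G_i^\epsilon=G_i\ \text{ outside }\{|z|\le\epsilon\}.$$
Choose smooth nonincreasing $\beta_i^\epsilon$ that equal $\beta_i$ outside $\epsilon$-neighbourhoods of the jumps. Put
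$$\gamma^\epsilon=\sum\beta_i^\epsilon G_i^\epsilon,\qquad R^\epsilon=2K_0-4\pi\sum\beta_i^\epsilon,\qquad S^\epsilon=\Delta\gamma^\epsilon+R^\epsilon .$$
Then $|R^\epsilon|\le C$ and $S^\epsilon_\xi\ge0$. Moreover, $e^{\gamma^\epsilon}$ is bounded in $L^q(\Sigma)$ for some $q>1$.

Write $\psi=\sum\beta_i(0)G_i+\psi_0$, where $\psi_0$ is continuous. Choose smooth $\psi_0^\epsilon\to\psi_0$ uniformly, adjusted by constants so that $\psi^\epsilon=\gamma^\epsilon(0)+\psi_0^\epsilon$ satisfies $\int e^{\psi^\epsilon}=A(0)+\sqrt\epsilon$. Since $\|\beta_i^\epsilon-\beta_i\|_{L^1}=O(\epsilon)$, the area function of the data $(S^\epsilon,\psi^\epsilon)$ is
$$A^\epsilon=A+(1-\xi/T)(\sqrt\epsilon+O(\epsilon)).$$
Lemma 3 therefore gives solutions $w^\epsilon$. They satisfy (4) by Lemma 4.

**Step 2: barriers.** Let $\phi$ be smooth on $\Sigma$, and let $U=Q(\xi)e^{\gamma^\epsilon(0)+\phi}$. Then
$$\Delta\log U+U_{\xi\xi}=S^\epsilon(0)-R^\epsilon(0)+\Delta\phi+Q''e^{\gamma^\epsilon(0)+\phi}.$$
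Recall that $\gamma^\epsilon\ge0$, and that $S^\epsilon(\xi)\ge S^\epsilon(0)$ with equality for small $\xi$. Take $M$ large, depending on $\phi$. Then $Q=(1-\xi/T)(1+M\xi)$ gives a supersolution, and $Q=(1-M\xi)^2$ gives a subsolution on $[0,1/M)$.

Hence, for any smooth $\phi_-<\psi_0<\phi_+$ and all small $\epsilon$, Lemma 1(i) yields
$$(1-M\xi)_+^2e^{\phi_-}\le e^{w^\epsilon-\gamma^\epsilon(0)}\le(1-\xi/T)(1+M\xi)e^{\phi_+}. \tag{10}$$

**Step 3: interior bounds.** By (10), $e^{w^\epsilon}$ is bounded in $L^q(\Sigma)$. So $f=\mathcal Ge^{w^\epsilon}$ is uniformly bounded. Applying $\mathcal G$ to the equation gives
$$w^\epsilon=\gamma^\epsilon-f_{\xi\xi}+\mathcal GR^\epsilon+c^\epsilon(\xi),$$
where $c^\epsilon=\overline{w^\epsilon-\gamma^\epsilon}\le\log A^\epsilon\le C$ by Jensen's inequality.

Let $I\subset(0,T)$ be a compact interval without jumps. For small $\epsilon$, the function $\gamma^\epsilon=\gamma^\epsilon_I$ is independent of $\xi$ on $I$. Take $0\le\vartheta\in C_c^\infty(I)$ with integral one. Integrating by parts twice,
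$$\int\vartheta w^\epsilon d\xi=\gamma_I^\epsilon+c_I+O(1),\qquad c_I=\int\vartheta c^\epsilon d\xi\le C.$$
By (4), $w^\epsilon-\log\xi$ is nonincreasing. Therefore
$$w^\epsilon\le\gamma_I^\epsilon+c_I+C\quad(\xi\ge\max I),\qquad w^\epsilon\ge\gamma_I^\epsilon+c_I+\log\xi-C\quad(\xi\le\min I).$$
Exponentiate the first inequality and integrate it at $\xi=\max I$. Since $A^\epsilon\ge A>0$ there, we get $c_I\ge-C$.

Given $\xi_0\in(0,T)$, choose such intervals $I_-$ and $I_+$ just below and just above $\xi_0$. For $\xi$ near $\xi_0$ we obtain
$$\gamma^\epsilon_{I_+}-C\le w^\epsilon\le\gamma^\epsilon_{I_-}+C. \tag{11}$$

**Step 4: the limit.** By (11) and elliptic estimates, a subsequence converges smoothly on compact subsets of $(0,T)\times(\Sigma\setminus\{p_i\})$. The limit $w$ satisfies (1) and (4). At vertices, (11) gives condition 2.

At any other point $(\xi_0,p_i)$, (11) says that $v$ is bounded in the orbifold chart. Off the axis $\zeta=0$, it solves the uniformly elliptic equation
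$$\partial_\xi(e^v\partial_\xi v)+4v_{\zeta\bar\zeta}=0.$$
The axis has codimension two, hence zero capacity. So $v$ is a weak solution across it, and is smooth.

Since $\phi_\pm$ can be taken arbitrarily close to $\psi_0$, (10) shows that $w$ attains its boundary value continuously in orbifold charts. It also gives $\int e^w\to0$ as $\xi\to T$.

For $C^{k,\alpha}$ data, test the equation with cutoffs of $(\pm(v-v|_{\xi=0})-\delta)_+$ and let $\delta\to0$. This shows that $v\in W^{1,2}$ up to the boundary. Boundary De Giorgi–Nash and Schauder theory then give $v\in C^{k,\alpha}$.

**Step 5: proof of (a).** Here $A\ge c(T-\xi)$. Choose $\xi_1<T$ above all jumps. On $[\xi_1,T]$ put
$$\hat g=e^{\gamma^\epsilon}g_0,\qquad \hat V=e^{w^\epsilon-\gamma^\epsilon}/(T-\xi).$$
Then
$$\mathcal D\hat V+\Delta_{\hat g}\log\hat V=R^\epsilon e^{-\gamma^\epsilon}.$$
The hypotheses of Lemma 2 hold uniformly in $\epsilon$:

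* The right side is bounded.
* By (11), $\hat V$ is bounded above and below at $\xi_1$. By Lemma 4 it is then bounded above on $[\xi_1,T]$.
* The $\hat g$-mean of $\hat V$ is bounded below, because $A^\epsilon\ge c(T-\xi)$.
* The Green operators of $\hat g$ are bounded on $L^\infty$, because $e^{\gamma^\epsilon}$ is bounded in $L^q$.

Thus $c\le\hat V\le C$, and the same holds in the limit. In the charts $(\mathbf x,\zeta)$, the limit solves a uniformly elliptic equation off $\zeta=0$. As in Step 4 it is smooth. Being radial in $\mathbf x$, it is smooth in $\xi$ up to $T$. ∎

## 5. Isolated fixed points

Let $w$ be the solution just constructed. We treat two situations together. In both, $\tau=\xi_0-\xi$, and $k,l$ are coprime nonzero integers with $k+l>0$.

* **Saddle.** There is a vertex at $(\xi,z)=(\xi_0,0)$, with coprime orders $m$ above and $n>m$ below. Put $(k,l)=(n,-m)$.
* **Top.** Equality holds in (3) and $\xi_0=T$. Near $T$, the orders on $\Sigma=\mathbb{CP}^1$ are $k$ at $z=0$, $l$ at $z=\infty$, and $1$ elsewhere. Then $A=2\pi(\frac1k+\frac1l)\tau^2$ for small $\tau$.

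Write $e^wg_0=e^u|d\sigma|^2$ with $\sigma=\log z$. The equation becomes
$$4u_{\sigma\bar\sigma}+(e^u)_{\tau\tau}=0.$$
In the orbifold charts at $z=0$ (and at $z=\infty$ for a top), $u-\log|\zeta|^2$ is smooth.

### 5.1 The flat model

Let the circle act on $(x,y)\in\mathbb C^2$ with weights $(k,l)$, and let $Z=kx\partial_x+ly\partial_y$. Put $X=|x|^2$, $Y=|y|^2$, and
$$z=x^{-l}y^k,\qquad\tau_0=kX+lY,\qquad e^{u_0}=4XY .$$
The map $(\tau_0,z)$ is the quotient map of $\mathbb C^2\setminus0$. Its image is the orbifold $(\mathbb R\times\mathbb C)\setminus0$ for a saddle, and $(0,\infty)\times\mathbb{CP}^1$ for a top, with the orders above. The orbifold coordinate is $\zeta=x^{-l/k}y$ near $y=0$, and $\zeta=xy^{-k/l}$ near $x=0$. In each of these charts, $u_0-\log|\zeta|^2$ is smooth.

Regard $u_0$ as a function of $\tau_0$ and $s=\log|z|$. With $D=k^2X+l^2Y$, differentiation gives
$$\partial_{\tau_0}u_0=\frac{k+l}D,\qquad\partial_su_0=\frac{2(kX-lY)}D,\qquad\partial_{\tau_0}^2e^{u_0}=-\partial_s^2u_0=\frac{4kl(k+l)XY\tau_0}{D^3}.$$
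So $u_0$ solves the Toda equation.

For a saddle we have $|z|^2=X^mY^n$. Hence $c|z|^2\le XY\le C|z|^{2/n}$ near the origin, which is condition 2. We also have $\partial_su_0\ge2/n$.

**Lemma 5.** *Near a saddle, $|u-u_0|\le C$. In both situations, $u_\tau>0$ near the saddle or top.*

*Proof.* For a top, (4) gives $u_\tau>0$ when $\xi>T/2$.

For a saddle, $u-u_0$ is bounded near the boundary of a small box around the vertex. The translates $u_0(\tau,s\pm M)$ are solutions, and
$$2M/n\le\pm\big(u_0(\tau,s\pm M)-u_0(\tau,s)\big)\le 2M/m,$$
since $2/n\le\partial_su_0\le2/m$. For large $M$, Lemma 1(ii) traps $u$ between these translates. So $|u-u_0|\le C$.

Now consider the rescaled solutions
$$u^\lambda(\tau,z)=u(\lambda\tau,\lambda^{(m+n)/2}z)-2\log\lambda .$$
This scaling fixes $u_0$, so $|u^\lambda-u_0|\le C$. By (4), $u^\lambda_\tau\ge-C\lambda$.

Suppose that $u_\tau\le0$ at a sequence of points tending to the vertex. Rescale these points to lie on $\{X+Y=1\}$. By elliptic estimates in orbifold charts, a subsequence of the $u^\lambda$ converges locally smoothly on $(\mathbb R\times\mathbb C)\setminus0$ to a solution $u^\infty$.

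The function $u^\infty_\tau$ is nonnegative, vanishes somewhere, and solves the linearized equation. By the strong maximum principle it vanishes identically. But $u^\infty-u_0$ is bounded, while $u_0\to\infty$ as $\tau\to\infty$ for fixed $z\ne0$. This is a contradiction. ∎

### 5.2 Removing the singularity

**Proposition 6.** *There are a ball $B\subset\mathbb C^2$ about $0$ and an invariant map $\Pi=(\tau,z)$ on $B\setminus0$ with the following properties.*

* *$\Pi$ identifies the orbifold $(B\setminus0)/S^1$ with a punctured neighbourhood of the vertex, or with a neighbourhood of the end $\xi=T$.*
* *$e^{u\circ\Pi}=4|xy|^2$.*
* *$\tau=Z\varphi$ for a function $\varphi$ that is invariant, smooth and strictly plurisubharmonic on all of $B$, with $\det\varphi_{i\bar j}=1$.*

*Proof.* **The map.** Define $\tau(x,y)$ by
$$u(\tau,z)=u_0(\tau_0,z).$$
On the axes, this equation is read in orbifold charts, with $\tau$ and $\tau_0$ of the same sign. Both sides have positive derivative in their first variable. The flow $\phi_t(x,y)=(e^{kt}x,e^{lt}y)$ preserves $z$ and adds $2(k+l)t$ to $u_0$.

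For a saddle, $|u-u_0|\le C$. So near the origin there is a unique solution, and it has the form $\tau=\tau_0(\phi_t(x,y))$ with $|t|\le C$. The inverse map has the same form.

For a top, (4) shows that $e^wg_0\to0$ uniformly in orbifold charts as $\tau\to0$. The same holds for the model. So again there is a unique solution near the origin.

In both cases the implicit function theorem gives the first assertion. Moreover, $\tau\to0$ as $(x,y)\to0$.

**A potential.** By (6),
$$\Delta u+(e^w)_{\tau\tau}=4\pi\sum_p\delta_p/m_p(\tau).$$
Here $p=0$ for a saddle, $p\in\{0,\infty\}$ for a top, and $m_p$ is the order at $p$. We construct $P$ with
$$P_\tau=u,\qquad\Delta P+(e^w)_\tau=4\pi\tau\sum_p\delta_p/m_p(\tau). \tag{12}$$

First solve the second equation on one slice $\tau=\tau_1>0$. For a saddle this is a Poisson equation on a disc. For a top, the solvability condition is $A_\tau=4\pi\tau(\frac1k+\frac1l)$, which holds. Then define $P$ by integrating $u$ in $\tau$.

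The order $m_p$ can jump only at $\tau=0$, so $\tau/m_p(\tau)$ has distributional derivative $1/m_p(\tau)$. The two sides of the second equation in (12) therefore have the same $\tau$-derivative, and (12) holds throughout.

In orbifold charts, $P-\tau\log|\zeta|^2$ is smooth on each slice by (12), and its $\tau$-derivative is smooth. Hence $\Phi=\tau u-P$ is a smooth orbifold function. Put
$$\varphi=\frac{\Phi\circ\Pi}{k+l}\in C^\infty(B\setminus0).$$

**The equation.** Off the axes, use the local holomorphic coordinates $\sigma$ and $\theta=\log(2xy)$. Then $u=\theta+\bar\theta$ and $Z=(k+l)\partial_\theta$.

As a function of $(u,\sigma)$, $\Phi$ is the Legendre transform of $P$. So $\Phi_u=\tau$ and $\Phi_\sigma=-P_\sigma$. In particular, $Z\varphi=\tau$. Differentiate again and use $4P_{\sigma\bar\sigma}=-e^uu_\tau$. The Levi form of $\Phi$ is then
$$\frac{|d\theta-u_\sigma d\sigma|^2}{u_\tau}+\frac{e^uu_\tau}4|d\sigma|^2, \tag{13}$$
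where $u_\sigma$ is taken at fixed $\tau$. This form is positive, with determinant $e^u/4=|xy|^2$. Since
$$d\sigma\wedge d\theta=-(k+l)\frac{dx\wedge dy}{xy},$$
we get $\det\varphi_{i\bar j}=1$ in the coordinates $(x,y)$. By continuity, this equation and strict plurisubharmonicity hold on all of $B\setminus0$.

**Growth.** Let $r=|(x,y)|$, and shrink $B$ slightly to radius $r_0$. We have $\frac d{dt}\varphi\circ\phi_t=2\tau$.

Starting at radius $r$, follow $\phi_t$ in the time direction that expands the larger coordinate. The orbit reaches $\partial B$ within time $|\log r|+C$. For fixed $\delta>0$, it spends time at most $C(\delta)$ outside the ball of radius $\delta$. Since $\tau\to0$ at the origin,
$$\varphi=o(|\log r|).$$

**Removal.** Let $\tilde\varphi$ be the smooth solution from [CKNS] with $\tilde\varphi=\varphi$ on $\partial B$. For $\epsilon>0$, consider the two functions
$$\pm(\varphi-\tilde\varphi)+\epsilon\log(r/r_0).$$
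Both vanish on $\partial B$ and tend to $-\infty$ at $0$.

Neither has an interior maximum. Indeed, the complex Hessian of $\log r$ is nonnegative and nonzero. Adding a positive multiple of it to a positive matrix of determinant $1$ gives determinant greater than $1$. The sum therefore cannot be bounded above by a matrix of determinant $1$.

So both functions are nonpositive. Letting $\epsilon\to0$ gives $\varphi=\tilde\varphi$. ∎

### 5.3 Proof of Theorem A(b) and Corollary B

Take $k=l=1$, and let $g_0$ be the unit round metric. Then $4|xy|^2|d\sigma|^2=r^4g_0$, so $e^w=r^4$.

The function $\tau=Z\varphi$ is smooth and Hopf-invariant. In polar coordinates it is even in $r$. Hence
$$\tau=r^2H(r^2,p),\qquad p\in S^2,$$
with $H$ smooth. If $\mathbf e\in S^3$ lies over $p$, then
$$\partial\tau/\partial(r^2)=\sum\varphi_{i\bar j}(r\mathbf e)\,\mathbf e_i\bar{\mathbf e}_j>0.$$
So $r^2$ is a smooth function of $(\tau,p)$. Therefore $w-2\log\tau=-2\log H$ is smooth up to $\tau=0$. This completes the proof of Theorem A.

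The Hermitian matrix $\varphi_{i\bar j}(0)$ is positive with determinant one. Writing it in terms of Pauli matrices gives $H(0,p)=\sqrt{1+|\mathbf a|^2}-\mathbf a\cdot p$.

*Uniformity.* In the setting of Corollary B, take the barriers $\phi_\pm$ to be constants. Section 4 then bounds all derivatives of $w$ on compact subintervals of $(0,\frac12)$ in terms of $\|\psi\|_{L^\infty}$. It also gives $e^w\le C\tau$, and (4) gives $u_\tau\ge3$ for $\xi\ge\frac13$.

Take $r_0^4=\frac12\min e^{w(1/3,\cdot)}$. The sphere $r=r_0$ then lies in $\{r_0^4/C\le\tau\le\frac16\}$. So all derivatives of $\varphi|_{\partial B}$ are controlled. The estimates of [CKNS] control all derivatives of $\varphi$ in $B$. Since $\det\varphi_{i\bar j}=1$, they also control the inverse of its complex Hessian. This gives the stated bounds.

*Sharpness.* The polynomial $\Theta=|x|^4-4|xy|^2+|y|^4$ is harmonic. By the implicit function theorem, the solution of $\det\varphi_{i\bar j}=1$ on the unit ball with boundary value $1+\epsilon\Theta$ is
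$$\varphi=r^2+\epsilon\Theta+O(\epsilon^2)\quad\text{in }C^8.$$
It is Hopf-invariant by uniqueness. Reversing the Legendre transform, $\tau=Z\varphi$ and $e^w=r^4$ define a solution of (1) for $0<\tau\le\frac12$. For this solution,
$$\partial_\tau(w-2\log\tau)|_{\tau=0}=-4\epsilon\,\Theta|_{S^3}+O(\epsilon^2),$$
which is not identically zero for small $\epsilon\neq0$. ∎

### 5.4 Smoothness of the Einstein metric

**Proposition 7.** *Suppose $\xi_0=1/(k+l)$. Then the circle bundle $\Pi$, with generator $K=-i(Z-\bar Z)$, has a connection $\eta$ with $d\eta=\mathcal F_W$ for which $g$, $\omega$ and $\xi$ extend smoothly across $0\in B$. The extension of $g$ is positive definite.*

*Proof.* The formulas below are an instance of the hyperkähler/quaternion-Kähler correspondence [Ha].

Let $g_N$ be the smooth Kähler metric with form $\omega_N=i\partial\bar\partial\varphi$. By (13), $(g_N,\omega_N)$ has the form (2), with $W$ and $\eta$ replaced by
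$$W_N=-\tfrac12\xi_0w_\xi,\qquad\eta_N=-\xi_0\operatorname{Im}(d\theta-u_\sigma d\sigma).$$
The Toda equation gives $d\eta_N=\mathcal F_{W_N}$.

The smooth form $\alpha=\frac i2(\bar\partial-\partial)\varphi$ satisfies $d\alpha=\omega_N$ and $\alpha(K)=\xi-\xi_0$. Define
$$\eta=(\xi\eta_N-\alpha)/\xi_0 .$$
Then $\eta(K)=1$. Since $W=1+\xi W_N/\xi_0$,
$$d\eta=(\xi\mathcal F_{W_N}-W_Ne^wd\nu)/\xi_0=\mathcal F_W .$$

The following objects are smooth on $B$:
$$\kappa=g_N(K,\cdot),\qquad\rho=g_N(K,K)=W_N^{-1},\qquad f=\rho+\xi/\xi_0,\qquad\mu=\kappa+\alpha/\xi_0 .$$
We have $W=f/\rho$, $\eta_N=\kappa/\rho$ and $\eta=f\kappa/\rho-\mu$. Substituting in (2), the singular terms cancel:
$$g=fg_N-2\kappa\mu+\rho f^{-1}\mu^2,\qquad\omega=f\omega_N-d\xi\wedge\mu .$$
At the origin, $f=1$ and $g=g_N$. ∎

## 6. Proof of Theorem C and Corollary D

We use two standard facts about circle orbi-bundles.

* **(F1)** A closed 2-form cohomologous to the curvature of a connection is itself the curvature of a connection.
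* **(F2)** Two bundles with connection that have the same curvature and the same isotropy representations differ by a flat bundle on the underlying topological space. In particular, they are isomorphic if that space is simply connected.

For any solution, on a slice without vertices,
$$\int_\Sigma We^wd\nu=A-\tfrac12\xi A',\qquad\int_\Sigma\mathcal F_W=\tfrac12(A'-\xi A''). \tag{14}$$
For the order functions of a diagram, (9) becomes
$$A(0)=-TA'(T)+2\pi T^2\chi(T)-2\pi\sum_{\text{legs}}\sum_j\Big(\frac1{n_j}-\frac1{n_{j+1}}\Big)\xi_j^2 .$$
Hence $A(0)=\mathcal A$ is equivalent to
$$A'(1)=-4\pi(d-\chi(\Sigma))\ \text{ for a bolt},\qquad A'(T)=0\ \text{ for a nut}. \tag{15}$$

### 6.1 Existence

By (15), Theorem A applies. It gives a solution $w$ that is smooth up to $\xi=0$ in orbifold charts and has $W>0$. We construct a bundle over $\mathcal B$ with curvature $\mathcal F_W$, working down from the top.

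For a nut, Proposition 7 with $(k,l)=(a,b)$ provides the bundle near $\xi=T$. For a bolt, (14) and (15) give $\int_\Sigma\mathcal F_W=-2\pi d$ near $\xi=1$. So we take the bundle of degree $-d$ and use (F1). Between vertex levels, the bundle and a connection with curvature $\mathcal F_W$ extend by homotopy invariance and (F1).

Suppose the bundle has been built above a vertex level $\xi_0$. Let $\mathcal U$ be $\mathcal B\cap\{\xi>\xi_0-\epsilon\}$ with the segments directly below the vertices of level $\xi_0$ removed. Pushing upwards deforms $\mathcal U$ into $\{\xi>\xi_0\}$, so the bundle extends over $\mathcal U$.

Consider a vertex at this level, say the $j$th on its leg. Proposition 7 with $(k,l)=(n_{j+1},-n_j)$ gives a bundle with curvature $\mathcal F_W$ over a punctured box around it. The box meets $\mathcal U$ in a simply connected set, whose only possible orbifold locus is the segment of order $n_j$.

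Along that segment, $\mathbb Z_{n_j}$ acts on the transverse coordinate with weight $-n_{j-1}$ in the old bundle and $n_{j+1}$ in the new one. These weights agree modulo $n_j$. So the bundles glue by (F2).

After finitely many steps we have a Seifert bundle over $\mathcal B$ with smooth total space. By (F2) and Proposition 7, $(g,\omega,\xi)$ extends smoothly when we add one point for each vertex, and one more if the top is a nut.

At a bolt we argue as in [CL, §7]. Put $1-\xi=r^2/2$. By Theorem A(a), the functions $V=e^w/(1-\xi)$ and $E=r^2W$ are smooth and positive in $(r^2,p)$, with $E=1$ at $r=0$. The form $\mathcal F_W$ is smooth up to $\xi=1$, so $\eta$ is too in a suitable gauge. Then
$$g=E\,dr^2+E^{-1}r^2\eta^2+\tfrac12EVg_0$$
and $\omega$ extend smoothly over the zero section of the disc bundle.

Finally, $W=1$ at $\xi=0$. So we have a quasi-regular filling with the stated boundary metric. Uniqueness follows from Theorem A and (F2), because the underlying space of $\mathcal B$ has fundamental group $\pi_1(\Sigma)$.

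### 6.2 The converse

Let $(\overline M,g,J,\xi)$ be a quasi-regular filling. The Morse theory below is the usual one for Hamiltonian circle actions; compare [Ka].

**Fixed points.** The scalar curvatures of $g$ and $h$ are $0$ and $-12$. So the conformal change formula gives
$$\xi\Delta_g\xi=2(|d\xi|_g^2-1). \tag{16}$$
At a fixed point, choose holomorphic coordinates that linearize the action and are unitary at that point. In them,
$$\xi=\xi_0-\tfrac12(k|x|^2+l|y|^2)+O(r^3),$$
with $k,l$ coprime integers. By (16),
$$k+l=1/\xi_0>0 .$$
So each fixed component is one of three kinds: a locally maximal surface at level $1$; an isolated local maximum with weights $(a,b)$; or a saddle with weights $(n,-m)$, where $n>m\geq1$.

The Morse–Bott function $-\xi$ thus has only indices $0$ and $2$. Since $\overline M$ is connected, exactly one component has index $0$. This is the top. Call its level $T$.

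**The quotient.** Local holomorphic functions that are invariant under the complexified action give charts on the quotients $\xi^{-1}(t)/S^1$ for $0\le t<T$. At a saddle, the chart is $z=x^my^n$. Indeed, the local fibres $z=\mathrm{const}\ne0$ are annuli on which $\xi$ is strictly monotone along the gradient flow. So $(\xi,z)$ identifies the local orbit space with a box.

All these charts are constant along gradient lines. They therefore identify the quotients with a single Riemann surface $\Sigma$, and $\{\xi<T\}/S^1$ with $[0,T)\times\Sigma$. The surface $\Sigma$ is the maximal surface, or the weighted projective line of the isolated maximum.

**The legs.** Isotropy is constant along gradient lines. So over a point $p\in\Sigma$, the order changes only at saddles, where it increases downwards. Call the successive orders $n_1<n_2<\cdots$, and put $n_0=n_1-1/T$.

The $j$th saddle has weights $(n_{j+1},-n_j)$ and lies at level $1/(n_{j+1}-n_j)$. The isotropy representation is constant along each segment, so $n_{j+1}\equiv-n_{j-1}\pmod{n_j}$. Thus $e_j=(n_{j+1}+n_{j-1})/n_j$ is an integer. The levels strictly decrease, so (5) gives $e_j\ge3$.

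**The Toda solution.** Off the fixed set, $g$ has the form (2). There $|d\xi|_g^2=1/W$ and $\Delta_g\xi=w_\xi/W$. So (16) says $W=1-\frac12\xi w_\xi$.

The metric $e^wg_0$ is $|K|^2$ times the quotient metric on the level set. Near a saddle, therefore,
$$e^w\asymp|K|_g^2/|dz|_g^2\asymp|xy|^2/|z|^2.$$
By §5.1, condition 2 holds. So $w$ is a solution in our sense.

**The area.** At an isolated maximum, both $|K|^2$ and the area of the quotient are $O(T-\xi)$. Hence $A(T)=A'(T)=0$.

At a maximal surface of self-intersection $-d$, we have $A(1)=0$ and $\int_\Sigma\mathcal F_W=-2\pi d$. Then (14) gives (15). It also shows that this surface has area $2\pi(d-\chi(\Sigma))$, so $d>\chi(\Sigma)$.

In both cases we obtain a diagram with $\mathcal A=A(0)>0$. By uniqueness, $w$ is the solution of Theorem A.

### 6.3 Topology and examples

By equivariant Morse theory, $\overline M$ is obtained from a disc bundle or a ball by attaching one 2-handle for each saddle, along an orbit.

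For a bolt, the closures of the segments between consecutive fixed points lift to spheres. The $j$th sphere on a leg has tangent weights $\pm n_j$, and normal weights $-n_{j-1}$ and $n_{j+1}$ at its poles. Its self-intersection is therefore $-(n_{j-1}+n_{j+1})/n_j=-e_j$. The handle decomposition is that of the stated plumbing. This completes the proof of Theorem C. ∎

*Proof of Corollary D.*

1. Take a nut with no legs. Then $\mathcal A=2\pi/(ab(a+b))>0$.

2. For a leg on a bolt, $\sum_j1/(n_jn_{j+1})$ is the reciprocal of the continued fraction $e_1-1/(e_2-\cdots)$. So negative definiteness means $d>\sum_{\text{legs}}\sum_j1/(n_jn_{j+1})$. Since $c=2d-\chi(\Sigma)>d$, we get $\mathcal A>0$.

3. Here $\mathcal A=2\pi(4-N/6)$, which is positive for $N\le23$. The intersection form diagonalizes over $\mathbb Q$ as $N\langle-3\rangle\oplus\langle-3+N/3\rangle$.

4. Take a nut with one leg of length one, at a point other than $0$ and $\infty$, with $n_2=n$. Then
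$$e_1=n+1-a-b,\qquad\mathcal A=2\pi\Big(\frac1{ab(a+b)}-\frac1{n(n-1)}\Big).$$
The hypotheses say exactly that $e_1\geq3$ and $\mathcal A>0$. The handle is attached along a generic orbit in $S^3$, which is the knot $T_{a,b}$. As for the first handle of a leg on a bolt, its framing is $-n$ relative to the framing by nearby orbits. Nearby orbits have linking number $ab$, so the framing is $ab-n$. ∎

## References

[ALR] B. Araneda, J. Lucietti, V. Rallabhandi, *On toric self-dual Einstein gravitational instantons*, arXiv:2606.21455.

[Bi] O. Biquard, *Métriques autoduales sur la boule*, Invent. Math. 148 (2002).

[BF] C. P. Boyer, J. D. Finley, *Killing vectors in self-dual, Euclidean Einstein spaces*, J. Math. Phys. 23 (1982).

[CKNS] L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations II*, Comm. Pure Appl. Math. 38 (1985).

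[CS] D. M. J. Calderbank, M. A. Singer, *Einstein metrics and complex singularities*, Invent. Math. 156 (2004).

[CL] S.-Y. A. Chang, H. Liu, *Boundary value problems for the $SU(\infty)$-Toda equation via the Onofri inequality*, arXiv:2609.37282.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Ha] A. Haydys, *HyperKähler and quaternionic Kähler manifolds with $S^1$-symmetries*, J. Geom. Phys. 58 (2008).

[Ka] Y. Karshon, *Periodic Hamiltonian flows on four dimensional manifolds*, Mem. Amer. Math. Soc. 141 (1999).

[Le] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991).

[LL1] M. Li, H. Liu, *Poincaré–Einstein 4-manifolds with conformally Kähler geometry*, arXiv:2510.04928.

[LL2] M. Li, H. Liu, *Poincaré–Einstein 4-manifolds with cusps*, arXiv:2605.25462.

[To] K. P. Tod, *The $SU(\infty)$-Toda field equation and special four-dimensional metrics*, in Geometry and Physics (Aarhus, 1995), Dekker, 1997.
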